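\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Frenet sequences of flat bands]{Frenet sequences of flat bands in twisted bilayer graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a sequence of derivatives to a flat band of the Bistritzer--MacDonald Hamiltonian and show, by counting degrees, that it terminates if the band has maximal multiplicity. The shortest sequences do occur: at every magic angle there are non-chiral potentials, with all the symmetries of the model, for which the flat band survives at every coupling strength. This answers a question of Zworski. For the original potentials of Bistritzer and MacDonald, away from the chiral limit, no sequence can terminate. Their Hamiltonian therefore has purely absolutely continuous spectrum at every non-magic and every simple magic angle, in particular at the first magic angle.
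\end{abstract}
\maketitle

\section{introduction}

Several classification theorems for elliptic equations on compact Riemann surfaces rest on one mechanism. Repeated differentiation of a solution produces a sequence, and the degrees of the bundles involved make some quantity grow along it. If this quantity is bounded the sequence breaks off, which reveals a holomorphic object behind the solution. For harmonic maps the argument goes back to Eells and Wood \cite{EW} and Wolfson \cite{Wo}. Leschke and Pedit \cite{LP} adapted it to Willmore surfaces in $S^4$, where it explains why a Willmore torus with non-trivial normal bundle is twistorial or Euclidean minimal; spheres in higher codimension are treated in \cite{MPW}. In spectral theory finite sequences have served the opposite purpose: Novikov and Veselov \cite{NV} and Danilov \cite{Da} construct infinitely degenerate eigenvalues from finite chains of Laplace transformations.

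Here we apply the mechanism of \cite{LP} to the Bistritzer--MacDonald model of twisted bilayer graphene \cite{BM}. In the notation of \cite{Zw} this is the operator on $L^2(\C,\C^4)$ given by
\begin{gather*}
H=\begin{pmatrix}\lambda C&D^*\\ D&\lambda C\end{pmatrix},\qquad D=-2i\delbar+\alpha\,\mathcal U,\\
\mathcal U=\begin{pmatrix}0&U(z)\\U(-z)&0\end{pmatrix},\qquad
C=\begin{pmatrix}0&V(z)\\V(-z)&0\end{pmatrix},
\end{gather*}
with real coupling constants $\alpha$ and $\lambda$, the first being inversely proportional to the twist angle. Put $\omega=e^{2\pi i/3}$, $\Lambda=\Z+\omega\Z$, $K=4\pi/3$ and $\ip zw=\operatorname{Re}(z\bar w)$. We call smooth potentials $U,V$ \emph{admissible} if, for $\gamma\in\Lambda$,
\begin{equation}\label{eqn:sym}
\begin{aligned}
U(z+\gamma)&=e^{i\ip\gamma K}U(z),&U(\omega z)&=\omega U(z),\quad \overline{U(\bar z)}=-U(-z),\\
V(z+\gamma)&=e^{i\ip\gamma K}V(z),&V(\omega z)&=V(z)=V(\bar z)=\overline{V(-z)}.
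\end{aligned}
\end{equation}
The potentials of \cite{BM} are
\begin{equation}\label{eqn:BM}
U=-iK(t_0+\omega t_1+\omega^2t_2),\qquad V=t_0+t_1+t_2,\qquad t_j=e^{i\ip z{\omega^jK}}.
\end{equation}

An eigenvalue of $H$ is called a \emph{flat band}. In the chiral limit $\lambda=0$, Tarnopolsky, Kruchkov and Vishwanath \cite{TKV} found that zero is a flat band for special values of $\alpha$. These \emph{magic} values form a discrete set \cite{BEWZ}, and each has a multiplicity $d\ge1$. For \eqref{eqn:BM} the first one, $\alpha\approx0.586$, is proved to exist \cite{WL} and to be \emph{simple}, that is, $d=1$ \cite{BHZ}. Numerically all real magic values of \eqref{eqn:BM} are simple.

The physical model, however, has $\lambda\neq0$. One of the open problems in Zworski's survey \cite{Zw} is to show that there are then no flat bands, or to find a counterexample. Flat bands have been excluded for $\alpha=0$ \cite{BEWZ2}, the splitting of the chiral band for small $\lambda$ has been studied perturbatively \cite{BZ}, and the bands near zero energy have been described for generic parameters \cite{BQTWY}. To our knowledge no result covers all $\lambda\ne0$ at a magic angle.

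We obtain two answers. In the class \eqref{eqn:sym} the expected statement is false: for every $U$ and every magic $\alpha$ there is an infinite dimensional space of admissible $V$ for which zero is a flat band for all $\lambda$ (Theorem~\ref{thm:example}). For the potentials \eqref{eqn:BM} it is true, at all energies and for all $\lambda\neq0$, whenever $\alpha$ is non-magic or simple (Theorem~\ref{thm:main}). The non-magic case is a short variant of the argument of Thomas \cite{Th}, and the work lies at the magic values.

There the holomorphic structure $D$ has a line sub-bundle $L$ of degree $d$, which takes the place of the non-trivial normal bundle in \cite{LP}. The Bloch solutions $(\Psi,\hat\Psi)$ of a flat band form a holomorphic bundle of rank at most $2d$ over the space of complex multipliers. Their derivatives at a point,
\[
\cdots\leftarrow\delbar^2\hat\Psi\leftarrow\delbar\hat\Psi\leftarrow\hat\Psi,\qquad
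\Psi\rightarrow\del\Psi\rightarrow\del^2\Psi\rightarrow\cdots,
\]
give sections of the dual bundle, and we call this the \emph{Frenet sequence} of the band. Suppose that the rank is $2d$, which turns out to be automatic for $d=1$. Each step supplies two new sections, while their growth at infinity is governed by a bundle of degree one. The number of bounded sections thus increases with the length of the sequence. Since this number is finite, the sequence terminates: the Bloch solutions satisfy additional differential equations.

The shortest sequences arise when $C$ anti-commutes with the complex structure defined by $L$, as the Hopf fields in \cite{LP} do, and they give our counterexamples. For \eqref{eqn:BM} a finite sequence of any length would survive a degeneration to constant coefficients, where it contradicts the irreducibility of a plane quartic.

One case is not settled. If \eqref{eqn:BM} should have a real magic value with $d\ge2$, we only show that flat bands with $\lambda\ne0$ have multiplicity less than $2d$ there. We expect that there are none.

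\section{The Frenet sequence}

Let $W$ be the flat Hermitian bundle over $X=\C/\Lambda$ whose sections satisfy $\psi(z+\gamma)=\operatorname{diag}(e^{i\ip\gamma K},1)\psi(z)$. Fix admissible potentials and an energy $E\in\R$, put $M=\lambda C-E$, and consider on sections $u=(\psi,\hat\psi)$ of $W\oplus W$ the elliptic operators
\[
H_{k,l}=\begin{pmatrix}M&D^*+k\\D+l&M\end{pmatrix},\qquad (k,l)\in\C^2,\qquad H_{k,l}^*=H_{\bar l,\bar k}.
\]
Then $u\in\ker H_{k,l}$ if and only if the \emph{Bloch solution} $(\Psi,\hat\Psi)=e^{i(kz+l\bar z)/2}u$ is annihilated by $H-E$. Let $m$ be the minimum of $\dim\ker H_{k,l}$; it is attained off a proper analytic subset. By Floquet theory \cite{Ku}, $H$ has no singular continuous spectrum, and $E$ is an eigenvalue if and only if $m>0$. We call $m$ the \emph{multiplicity} of $E$, and say that a Bloch solution belongs to the band if $\dim\ker H_{k,l}=m$.

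For $\gamma^*$ in the dual lattice $\Lambda^*$, conjugation by $e^{i\ip{\gamma^*}z}$ identifies $H_{k,l}$ with $H_{k+\overline{\gamma^*},\,l+\gamma^*}$. The parameter space is therefore the complex surface $Z=\C^2/\Lambda^*$, and
\[
y=k-\bar l
\]
is a proper map $Z\to\C$.

The operator $D$ is a holomorphic structure on the degree zero bundle $W$. If it is semistable, then $D+l$ is invertible for generic $l$, so $\alpha$ is not magic and we put $d=0$. Otherwise $W$ has a unique holomorphic line sub-bundle $L$ of degree $d>0$; compare \cite{PM}. Since $W/L$ has negative degree,
\[
F_l=\ker(D+l)\subset\Gamma(L)\quad\text{and}\quad \hat F_k=\ker(D^*+k)\subset\Gamma(L^\perp)
\]
have dimension $d$ for all $k,l$. This is what it means for $\alpha$ to be magic of multiplicity $d$. We write $\pi_l$ and $\hat\pi_k$ for the $L^2$-projections onto these spaces, and $\pi=\pi_l\oplus\hat\pi_k$. The $F_l$ form a holomorphic bundle $F$ over $\C/\Lambda^*$, the Fourier--Mukai transform of $L$. It is stable of rank $d$ and degree $-1$ \cite{Mu}, \cite[Ch.~14]{Po}. By Riemann--Roch, every line bundle $\mathcal P$ of degree zero has
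\begin{equation}\label{eqn:degree}
h^0(F^*\otimes\mathcal P)=1.
\end{equation}

Exchanging $(z,\psi,D,l,L)$ with $(\bar z,\hat\psi,D^*,k,L^\perp)$ preserves the form of our equations and replaces $y$ by $-\bar y$. Every statement thus has a \emph{dual} with the same proof.

\begin{theorem}\label{thm:bloch}
The multiplicity satisfies $m\le 2d$, and if $d=1$ then $m\neq1$.

Assume $m=2d>0$. For large $|y|$ the map $\pi\colon\ker H_{k,l}\to F_l\oplus\hat F_k$ has a uniformly bounded inverse $\Phi$, smooth in $(k,l)$. Uniformly for bounded $l$ and unit vectors $f\in F_l$ there is an asymptotic expansion
\begin{equation}\label{eqn:expansion}
\Phi(f,0)\sim(f,0)+\sum_{j\ge1}y^{-j}(\psi_j,\hat\psi_j)\quad\text{in }C^\infty(X),
\end{equation}
with coefficients linear in $f$, smooth in $l$ and independent of $y$, and
\begin{equation}\label{eqn:almost}
\|\del_{\bar k}\Phi(f,0)\|_{L^2}=O(|y|^{-\infty}).
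\end{equation}
The dual statements hold for $\Phi(0,\hat f)$.
\end{theorem}

The proof is analytic and independent of what follows, so we defer it to the last section.

We say that the Frenet sequence of a flat band \emph{terminates} if on some disc there are non-zero operators $p=\sum p_j\del^j$ and $\hat p=\sum\hat p_j\delbar^j$, with smooth row vectors as coefficients, such that
\begin{equation}\label{eqn:terminate}
p\Psi=0\quad\text{and}\quad\hat p\hat\Psi=0
\end{equation}
for all Bloch solutions in the band.

Assume $m=2d>0$. The sheaf $N$ of holomorphic families $u(k,l)\in\ker H_{k,l}$ is locally the kernel of a holomorphic matrix. As $Z$ is a smooth surface, $N$ is a vector bundle. For large $|y|$ its fibers are the spaces $\ker H_{k,l}$, which we equip with the $L^2$-norm. Fix $x\in\C$. Each tuple $q=(q_0,\dots,q_n)$ of row vectors defines a functional
\[
\sigma_q(u)=\sum_{j=0}^nq_j\bigl((\del+\tfrac i2k)^j\psi\bigr)(x)=e^{-i(kx+l\bar x)/2}\sum_{j=0}^nq_j\,\del^j\Psi(x).
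\]
This is a holomorphic section of $N^*\otimes\mathcal P_x$, where $\mathcal P_x$ is the flat unitary line bundle given by the character $e^{-i\ip{\gamma^*}x}$.

We first show that the space $\mathcal B_x$ of bounded holomorphic sections of $N^*\otimes\mathcal P_x$ is finite dimensional. Let $\sigma\in\mathcal B_x$ and $s=\sup_{|y|\ge y_0}|\sigma|$ with $y_0$ large. For fixed $l$ and a unit vector $f\in F_l$, the bounded function $\varphi(k)=\sigma(\Phi(f,0))$ satisfies $|\del_{\bar k}\varphi|\le cs|y|^{-3}$ on $|y|\ge y_0$ by \eqref{eqn:almost}. The Cauchy transform of $\del_{\bar k}\varphi$ over this region is at most $csy_0^{-2}$. Subtract it from $\varphi$ and apply the maximum principle. Together with the dual estimate this gives
\[
s\le c\sup_{|y|=y_0}|\sigma|+c\,s\,y_0^{-2},
\]
with $c$ independent of $y_0$ and $\sigma$. For large $y_0$ the supremum of $\sigma$ over $Z$ is thus controlled by its supremum over the compact set $|y|\le y_0$. Montel's theorem yields $\dim\mathcal B_x<\infty$.

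Next we count the bounded $\sigma_q$. By periodicity we may keep $k$ bounded when estimating $\sigma_q(\Phi(0,\hat f))$, and the dual of \eqref{eqn:expansion} shows that this part is always bounded. For the other part \eqref{eqn:expansion} gives
\begin{equation}\label{eqn:leading}
\sigma_q(\Phi(f,0))\sim\sum_{j\le n}c_j(f)\,y^j,\qquad c_n(f)=(\tfrac i2)^nq_nf(x),
\end{equation}
where the $c_j$ are smooth sections of $F^*\otimes\mathcal P_x$ over $\C/\Lambda^*$, linear in $q$.

The highest non-zero coefficient $c_j$ is holomorphic. To see this, let $f(l)$ be a local holomorphic section of $F$ and $u=\Phi(f,0)$. Then $\del_{\bar l}u\in\ker H_{k,l}$. Differentiating $\pi u=(f,0)$ and $\pi_lf=f$ shows that $\del_{\bar l}u=\Phi(f',0)$ with
\[
f'=-(\del_{\bar l}\pi_l)(\psi-f)=O(|y|^{-1}).
\]
As $k\to\infty$ the functions $k^{-j}\sigma_q(u)$ therefore converge to $c_j(f)$, locally uniformly in $l$, while their $\bar l$-derivatives converge to zero.

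By \eqref{eqn:degree}, lowering the order of growth of $\sigma_q$ by one is thus at most one linear condition on $q$. The tuples $q$ form a space of dimension $2n+2$, and $n$ conditions make $\sigma_q$ bounded. As long as $q\mapsto\sigma_q$ is injective, the length $n$ of the sequence hence obeys
\begin{equation}\label{eqn:length}
n+2\le\dim\mathcal B_x.
\end{equation}

\begin{theorem}\label{thm:finite}
The Frenet sequence of a flat band of multiplicity $2d$ terminates. This applies to every flat band at a simple magic value. If $U$ and $V$ are real analytic, then $p$ and $\hat p$ can be chosen real analytic.
\end{theorem}

\begin{proof}
By \eqref{eqn:length}, at each $x$ there are $n$ and $q\neq0$ with $\sigma_q=0$. For fixed $n$ such points form a closed set, so by Baire's theorem one $n$ works on a disc. On a smaller disc the space of these $q$ has constant dimension and is cut out by finitely many Bloch solutions. It is then a smooth, respectively real analytic, vector bundle, and a non-zero section gives $p$. The dual argument within this disc gives $\hat p$. The second statement follows from Theorem~\ref{thm:bloch}.
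\end{proof}

\section{Finite Frenet sequences}

We begin with the shortest case, in which \eqref{eqn:terminate} has order zero and says that $\psi\in\Gamma(L)$ and $\hat\psi\in\Gamma(L^\perp)$. Let $\Pi(z)$ be the orthogonal projection of $\C^2$ onto $L_z$, and $S=i(2\Pi-1)$ the associated complex structure. Suppose that $E=0$ and $CS=-SC$, so that $M$ interchanges $L$ and $L^\perp$. Then $H_{k,l}$ restricts to an elliptic operator
\[
\Gamma(L)\oplus\Gamma(L^\perp)\to\Gamma(L^\perp)\oplus\Gamma(L).
\]
Up to terms of order zero it is the sum of $D$ on $L$ and the adjoint of $D$ on $W/L$, each of index $d$. This is the index computation behind the quaternionic Riemann--Roch theorem \cite{FLPP} and the vortex zero modes of \cite{JR}. Hence $m\ge2d$, and $m=2d$ by Theorem~\ref{thm:bloch}.

It remains to reconcile this with the symmetries. Since $C$ is Hermitian and trace free, it anti-commutes with $S$ if and only if
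\[
0=\tr(C\Pi)=2\operatorname{Re}(\bar V\,\Pi_{12}),
\]
which holds for $V_\alpha=i\Pi_{12}$. By the Floquet decomposition, $D\psi=0$ has non-zero solutions in $L^2(\C,\C^2)$, and all of them are sections of $L$. Each has isolated zeros and so determines $L$. By \eqref{eqn:sym} this solution space is preserved when $\psi(z)$ is replaced by
\[
\psi(\omega z),\qquad\begin{pmatrix}0&1\\-1&0\end{pmatrix}\psi(-z),\qquad\text{or}\qquad\begin{pmatrix}1&0\\0&-1\end{pmatrix}\overline{\psi(-\bar z)}.
\]
Therefore
\[
\Pi_{12}(z)=\Pi_{12}(\omega z)=-\overline{\Pi_{12}(-z)}=-\overline{\Pi_{12}(-\bar z)}.
\]
Also $\Pi_{12}(z+\gamma)=e^{i\ip\gamma K}\Pi_{12}(z)$, because $L\subset W$. These are exactly the conditions \eqref{eqn:sym} for $V_\alpha$. By the second symmetry $L_0$ is spanned by $(1,\pm i)$, so that $|V_\alpha(0)|=\frac12$. We have proved:

\begin{theorem}\label{thm:example}
Let $U$ be admissible and let $\alpha$ be magic of multiplicity $d$. Then $V_\alpha$ is admissible and non-zero, and it is real analytic if $U$ is. Let $\phi$ be any smooth real $\Lambda$-periodic function with $\phi(z)=\phi(\omega z)=\phi(-z)=\phi(\bar z)$. Then for the admissible potential $V=\phi V_\alpha$ and every $\lambda\in\R$, zero is a flat band of $H$ of multiplicity $2d$.
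\end{theorem}

In particular, one may keep the potential $U$ of \eqref{eqn:BM} and its first magic value, and change only $V$. With the original $V$, sequences of any finite length are impossible.

\begin{theorem}\label{thm:infinite}
For the potentials \eqref{eqn:BM} and $\lambda\ne0$, no flat band of multiplicity $2d$ has a terminating Frenet sequence.
\end{theorem}

\begin{proof}
Assume the contrary. Then $d>0$ and hence $\alpha\neq0$. Replacing $\bar z$ by an independent variable $w$, we write the eigenvalue equation as
\begin{equation}\label{eqn:system}
\del_w\Psi=A\Psi+B\hat\Psi,\qquad\del_z\hat\Psi=\hat A\hat\Psi+B\Psi,
\end{equation}
where $2iA$, $2i\hat A$, $2iB$ are the entire extensions of $\alpha\,\mathcal U$, $\alpha\,\mathcal U^*$, $M$. By Picard iteration the characteristic data $\Psi(\cdot,w_0)=g$ and $\hat\Psi(z_1,\cdot)=0$ determine a unique holomorphic solution, and
\begin{equation}\label{eqn:riemann}
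\hat\Psi(z,w)=\int_{z_1}^zR(z,w;\zeta,w_0)\,g(\zeta)\,d\zeta.
\end{equation}
The Riemann kernel $R$ is an entire $2\times2$ matrix, independent of $z_1$. It depends continuously on $A,\hat A,B$ with respect to locally uniform convergence. We translate termination into a closed condition on $R$, pass to a limit with constant coefficients, and find the condition violated there.

\emph{The condition on $R$.} Extend the coefficients of $p$ and $\hat p$ holomorphically to a bidisc, and let $\mathcal K$ be its field of meromorphic functions. The ring $\mathcal K[\del_z]$ has a skew field of left and right fractions, so there is a non-zero column $P=\sum P_i\del_z^i$ with $pP=0$. Composing $P$ on the right with a power of a common denominator, we may assume the $P_i$ to be holomorphic.

Every row $p'\in\mathcal K[\del_z]^2$ with $p'\Psi=0$ on the band also satisfies $p'P=0$. Otherwise $p$ and $p'$ would be independent over the skew field. Each component of $\Psi$ would then satisfy a non-trivial scalar equation in $\del_z$, the same for the whole band. By the formula for $c_n$ in \eqref{eqn:leading}, both components of every $f\in F_l$ would vanish on an open set, which is absurd.

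Fix $j\ge0$ and consider the expression $r=\del_w^j(\hat p\hat\Psi)$. By \eqref{eqn:system}, $\del_z\del_w^i\hat\Psi$ is a combination of $\Psi,\hat\Psi,\dots,\del_w^i\hat\Psi$. Hence the $z$-derivatives of $r$ span a finite dimensional space over $\mathcal K$ modulo $\Psi$ and its $z$-derivatives. So there are a monic $s\in\mathcal K[\del_z]$ and a row $p'$ such that $sr=p'\Psi$ for all solutions of \eqref{eqn:system}. Since $r$ vanishes on the band, $p'P=0$.

Choose $(z_1,w_0)$ off the poles of $s$ and $p'$, and take $g=Ph$ in \eqref{eqn:riemann}, with a polynomial $h$. Along $w=w_0$ this solution has $sr=p'Ph=0$. If $h$ vanishes to high order at $z_1$, then so does $r$, and consequently
\[
0=r(z,w_0)=\int_{z_1}^z\del_w^j(\hat pR)\big|_{w=w_0}\,Ph\;d\zeta
\]
for $z$ near $z_1$. Let $h$ vanish to high order at $z$ as well, and integrate by parts. Since $h$ is otherwise arbitrary, the $j$-th $w$-derivative of
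\[
\sum_i(-\del_\zeta)^i\bigl(\hat pR(z,w;\zeta,w_0)\,P_i(\zeta,w_0)\bigr)
\]
vanishes at $w=w_0$. This holds first for $(z,\zeta,w_0)$ in an open set, and then everywhere by analyticity. As $j$ is arbitrary, the function itself is zero.

Let $n$ exceed the orders of $\hat p$ and $P$, and form the $2n\times2n$ matrix $\mathcal R=(\del_w^i\del_\zeta^jR)_{0\le i,j<n}$. We have found a holomorphic row $\hat v(z,w)\not\equiv0$ and a holomorphic column $v(\zeta,w_0)\not\equiv0$ with $\hat v\,\mathcal Rv=0$. For an open set of parameters $(z,w_0,\zeta_1,\dots,\zeta_{2n})$ there are thus non-zero vectors $v_1,\dots,v_{2n}\in\C^{2n}$ with
\begin{equation}\label{eqn:wronski}
\det\bigl(\mathcal R(z,w;\zeta_\nu,w_0)\,v_\nu\bigr)_{\nu=1,\dots,2n}=0\quad\text{for all }w\in\C.
\end{equation}
The set of parameters with this property is the projection of an analytic subset of $\C^{2n+2}\times(\C\mathbb P^{2n-1})^{2n}$. By Remmert's proper mapping theorem it is analytic, hence all of $\C^{2n+2}$.

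\emph{The limit.} For $\varepsilon>0$ choose a point of $\C^2$ at which $t_1=t_2=\varepsilon^{-2}$, and so $t_0=\varepsilon^4$. Move it to the origin, replace $(z,w)$ by $2i\varepsilon^3(z,w)$, and multiply $\Psi$ and $\hat\Psi$ by $\operatorname{diag}(1,\varepsilon)$. This changes $\mathcal R$ only by constant invertible factors on both sides. As $\varepsilon\to0$ the new coefficients converge locally uniformly to
\[
A=-\hat A=i\alpha K\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad B=\lambda\begin{pmatrix}0&2\\1&0\end{pmatrix}.
\]
Normalizing $|v_\nu|=1$ and passing to a subsequence, we see that \eqref{eqn:wronski} can be solved for this constant system too, for all values of the parameters.

\emph{The contradiction.} Put $\beta=(\alpha K)^2>0$. The constant system has a solution proportional to $e^{\kappa z+\tau w}$ exactly when
\begin{equation}\label{eqn:quartic}
\kappa^2\tau^2-4\lambda^2\kappa\tau-\beta(\kappa^2+\tau^2)+(\beta-\lambda^2)(\beta-4\lambda^2)=0.
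\end{equation}
The discriminant with respect to $\kappa$ is $4\beta(\tau^2-\beta+\lambda^2)(\tau^2-\beta+4\lambda^2)$, which is not a square because $\beta\lambda\ne0$. So \eqref{eqn:quartic} has no root $\kappa\in\C(\tau)$ and, by symmetry, no root $\tau\in\C(\kappa)$.

The matrix $\Theta(\kappa)=A+B(\kappa-\hat A)^{-1}B$ is holomorphic at $\kappa=\infty$. Since $A^2=\beta$ and $B^2=2\lambda^2$, its eigenvalues are
\[
\tau_\pm(\kappa)=\pm\sqrt\beta+2\lambda^2\kappa^{-1}+O(\kappa^{-2}),
\]
and they solve \eqref{eqn:quartic}. The Laplace transform in $z$ gives
\begin{align*}
2\pi i\,R(0,w;\zeta,0)&=\oint e^{-\kappa\zeta}(\kappa-\hat A)^{-1}Be^{w\Theta(\kappa)}\,d\kappa\\
&=\sum_\pm\oint e^{-\kappa\zeta+\tau_\pm w}\,\xi_\pm\eta_\pm\,d\kappa,
\end{align*}
with integration over a large circle. Here $\xi_\pm$ and $\eta_\pm$ are non-zero columns and rows, holomorphic at infinity, with
\[
\kappa\,\xi_\pm=\bigl(\hat A+B(\tau_\pm-A)^{-1}B\bigr)\xi_\pm,\qquad\eta_\pm\Theta=\tau_\pm\eta_\pm.
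\]
If $q(\tau_+)\xi_+\equiv0$ for a polynomial row $q\neq0$, then $\xi_+$ is proportional to a polynomial vector in $\tau_+$, and the first equation makes $\kappa$ rational in $\tau_+$. This was excluded. In the same way $\eta_+v(\kappa)\not\equiv0$ for every polynomial column $v\ne0$.

The polynomial rows of degree less than $n$ therefore have a basis $q_1,\dots,q_{2n}$ such that $q_\mu(\tau_+)\xi_+$ has leading term $\kappa^{m_\mu}$ at infinity, with distinct integers $m_\mu$. In \eqref{eqn:wronski} take $z=w_0=0$ and $\zeta_\nu=-\nu$. Under the integral $\del_w$ acts as $\tau_\pm$ and $\del_\zeta$ as $-\kappa$. After constant row operations the matrix in \eqref{eqn:wronski} thus has the entries
\[
I_{\mu\nu}=\sum_\pm\oint e^{\nu\kappa+\tau_\pm w}\,\bigl(q_\mu(\tau_\pm)\xi_\pm\bigr)\bigl(\eta_\pm v_\nu(\kappa)\bigr)\,d\kappa.
\]
The $v_\nu$ are non-zero polynomial columns, which we scale so that $\eta_+v_\nu$ has leading term $\kappa^{n_\nu}$.

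Let $w\to+\infty$ and integrate over $\kappa=\rho_\nu e^{i\theta}$ with $\rho_\nu=(2\lambda^2w/\nu)^{1/2}$. On this circle
\[
\nu\kappa+\tau_+w=\sqrt\beta\,w+2\nu\rho_\nu\cos\theta+c\,\nu e^{-2i\theta}+o(1)
\]
for a constant $c$, and the contribution of $\tau_-$ is exponentially smaller. Laplace's method at $\theta=0$ gives $I_{\mu\nu}=J_\nu(w)\rho_\nu^{m_\mu+n_\nu}(1+o(1))$, with $J_\nu(w)\ne0$ independent of $\mu$. After rescaling rows and columns, the matrix $(I_{\mu\nu})$ converges to $(\nu^{-m_\mu/2})$. This is a generalized Vandermonde matrix with distinct positive nodes and distinct exponents. It is invertible, contradicting \eqref{eqn:wronski}.
\end{proof}

Combining Theorems~\ref{thm:bloch}, \ref{thm:finite} and \ref{thm:infinite} we arrive at our main result.

\begin{theorem}\label{thm:main}
Let $H$ be the Bistritzer--MacDonald Hamiltonian with the potentials \eqref{eqn:BM} and any $\lambda\ne0$. If $\alpha$ is not magic, or is a simple magic value such as the first one, then $H$ has no flat band at any energy and its spectrum is purely absolutely continuous. If $\alpha$ is magic of multiplicity $d\ge2$, then every flat band has multiplicity less than $2d$.
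\end{theorem}

\section{Bloch solutions at infinity}

It remains to prove Theorem~\ref{thm:bloch}. As in \cite{Th} we let the quasi-momentum have a large imaginary part. At a magic value this does not make $H_{k,l}$ invertible, but it reduces $H_{k,l}$ to a matrix of size $2d$ by means of a Grushin problem \cite{SZ}. Unless stated otherwise, norms are $L^2$-norms.

Let $G_l$ and $\hat G_k=G_{\bar k}^*$ be the generalized inverses of $D+l$ and $D^*+k$, which vanish on the cokernels and take values orthogonal to the kernels. If $d>0$ they are smooth in the parameter and, by periodicity, uniformly bounded. If $d=0$ we keep $l$ and $\bar k$ in $l_0+\Lambda^*$, where $D+l_0$ is invertible. Put $D_0=-2i\delbar$. The operators $G_l(D_0+l)$ and $(D_0^*+k)\hat G_k$ are uniformly bounded, and since $D_0$ is normal, so is $(D_0+\bar k)\hat G_k$. The identity
\[
\bar y\,G_lM\hat G_k=G_l\bigl(M(D_0+\bar k)-(D_0+l)M+[D_0,M]\bigr)\hat G_k
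\]
now shows that $\|G_lM\hat G_k\|\le c/|y|$.

Given $(h,\hat h)\in L^2$ and $(f,\hat f)\in F_l\oplus\hat F_k$, we look for $u$ and $v\in F_{\bar k}\oplus\hat F_{\bar l}$ with
\[
H_{k,l}u-v=(h,\hat h),\qquad\pi u=(f,\hat f).
\]
This is equivalent to $\psi=f+G_l(\hat h-M\hat\psi)$ and $\hat\psi=\hat f+\hat G_k(h-M\psi)$, with $v$ determined by projection onto the cokernels. For large $|y|$ a Neumann series gives a unique solution, smooth in the parameters, and
\begin{equation}\label{eqn:apriori}
\|u\|+\|v\|\le c\bigl(\|H_{k,l}u-v\|+\|\pi u\|\bigr).
\end{equation}
For $h=\hat h=0$ write $u=\Phi(f,\hat f)$ and $v=T(f,\hat f)$, so that $H_{k,l}\Phi=T$ with
\[
T=\begin{pmatrix}b&\hat a\\a&\hat b\end{pmatrix}\colon F_l\oplus\hat F_k\to F_{\bar k}\oplus\hat F_{\bar l}.
\]
Then $\ker H_{k,l}=\Phi(\ker T)$. This proves $m\le2d$, and we assume $d>0$ from now on. Equality $m=2d$ holds if and only if $T=0$ for all large $|y|$.

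\begin{theorem}\label{thm:grushin}
Whatever the value of $m$, the expansion \eqref{eqn:expansion} holds, and
\[
a\sim\sum_{j\ge1}a_j(l)\,y^{-j},\qquad b=O(|y|^{-\infty}),\qquad\|\del_{\bar k}a\|=O(|y|^{-\infty})\,\|T\|,
\]
uniformly in $l$. If $T=0$, then \eqref{eqn:almost} holds.
\end{theorem}

\begin{proof}
Let $l$ be bounded and $f\in F_l$ a unit vector. Starting from $\psi_0=f$ and $\hat\psi_0=0$, define
\[
\hat\psi_{j+1}=-(D^*+\bar l)\hat\psi_j-M\psi_j,\qquad\psi_{j+1}=-G_lM\hat\psi_{j+1},\qquad a_jf=\hat\pi_{\bar l}M\hat\psi_j.
\]
The partial sum $u_n=\sum_{j\le n}y^{-j}(\psi_j,\hat\psi_j)$ has $\pi_l$-component $f$ and satisfies
\[
H_{k,l}u_n=\Bigl(-y^{-n}\hat\psi_{n+1},\ \sum_{j\le n}y^{-j}a_jf\Bigr).
\]
To treat its $\hat\pi_k$-component we use the following observation. The projections $\hat\pi_k$ and $\pi_{\bar k}$, and their derivatives in $k$ and $\bar k$, are conjugates of a compact family of smoothing operators by $e^{i\ip{\gamma^*}z}$, where $|\gamma^*|=|y|+O(1)$. Hence they are $O(|y|^{-\infty})$ on bounded subsets of $C^\infty$.

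In particular $\pi u_n=(f,0)+O(|y|^{-\infty})$. By \eqref{eqn:apriori} we obtain the statements on $a$ and $b$, and $\|u-u_n\|=O(|y|^{-n})$ for $u=\Phi(f,0)$. Elliptic regularity costs one factor $|y|$ per derivative. Since $n$ is arbitrary, \eqref{eqn:expansion} follows.

Let a prime denote $\del_{\bar k}$ with $l$ and $f$ fixed. Differentiating $H_{k,l}u=(bf,af)$ and $\pi u=(f,0)$, and using the observation again, we get
\[
H_{k,l}u'=\bigl((bf)',a'f\bigr),\qquad\pi u'=(0,-\hat\pi_k'\hat\psi)=O(|y|^{-\infty}).
\]
If $T=0$, then \eqref{eqn:apriori} gives \eqref{eqn:almost}.

In general, let $g\in\hat F_{\bar l}$ be a unit vector and $u^*=(\psi^*,\hat\psi^*)=\Phi_{\bar l,\bar k}(0,g)$, which is bounded in $C^\infty$ by the dual of \eqref{eqn:expansion}. From $H_{k,l}^*=H_{\bar l,\bar k}$ and $\pi\Phi=1$ we have
\begin{equation}\label{eqn:adjoint}
T_{k,l}^*=T_{\bar l,\bar k}.
\end{equation}
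In terms of the $L^2$-product it follows that
\[
\bigl((bf)',\psi^*\bigr)+(a'f,g)=(H_{k,l}u',u^*)=\bigl(\pi u',T^*(0,g)\bigr)=O(|y|^{-\infty})\,\|T\|.
\]
As $bf=\pi_{\bar k}bf$ and $\psi^*\perp F_{\bar k}$, the first term equals $\bigl(bf,(\pi_{\bar k}')^*\psi^*\bigr)$. By the observation this is $O(|y|^{-\infty})\|b\|$, which proves the estimate for $a'$.
\end{proof}

Finally, let $d=1$ and $m\ge1$. We must show that $T=0$ for large $|y|$. The anti-unitary involution $Q\psi(z)=\overline{\psi(-z)}$ of $L^2(W)$ satisfies $QDQ=D^*$ and $QMQ=M$. Hence $(\psi,\hat\psi)\mapsto(Q\hat\psi,Q\psi)$ conjugates $H_{k,l}$ into $H_{\bar l,\bar k}$ and $T_{k,l}$ into $T_{\bar l,\bar k}$. Comparison with \eqref{eqn:adjoint} gives $|b|=|\hat b|$. Since the $2\times2$ matrix $T$ is singular everywhere,
\begin{equation}\label{eqn:rankone}
|a|\,|\hat a|=|b|^2\quad\text{and so}\quad\|T\|\le|a|+|\hat a|.
\end{equation}
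Moreover $|\hat a(k,l)|=|a(\bar l,\bar k)|$ by \eqref{eqn:adjoint}. If some $a_j(l_0)$ were non-zero, then for $l=l_0$ and $\bar k\to\infty$ in $l_0+\Lambda^*$ both $|a|$ and $|\hat a|$ would be at least $c|y|^{-j}$. This contradicts $b=O(|y|^{-\infty})$. Thus all $a_j$ vanish and $T=O(|y|^{-\infty})$.

We conclude by unique continuation from infinity. A smooth function $\varphi(y)$ which vanishes near $0$, and decays rapidly together with $\del_{\bar y}\varphi$, satisfies Carleman's inequality
\[
\int_\C|y|^{2t-2}|\varphi|^2\le16\int_\C|y|^{2t}|\del_{\bar y}\varphi|^2,\qquad t\in\tfrac12+\Z.
\]
Indeed, for $y=e^{r+i\theta}$ the operator $|y|^t\,2\bar y\del_{\bar y}\,|y|^{-t}=\del_r-t+i\del_\theta$ is a Fourier multiplier of modulus at least $\frac12$.

Let $\vartheta(|y|)$ be a cutoff equal to $0$ for $|y|\le y_0$ and to $1$ for $|y|\ge2y_0$. Apply the inequality to $\vartheta a$ on the lines $l=\mathrm{const}$, where $\del_{\bar y}=\del_{\bar k}$, and integrate over $l\in\C/\Lambda^*$. Add the dual inequality for $\vartheta\hat a$. By \eqref{eqn:rankone} and Theorem~\ref{thm:grushin},
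\[
\int_Z|y|^{2t-2}\vartheta^2\|T\|^2\le c\int_Z|y|^{2t-4}\vartheta^2\|T\|^2+c(y_0)\,(2y_0)^{2t}
\]
for all positive $t\in\frac12+\Z$, with $c$ independent of $t$ and $y_0$. For large $y_0$ the integral on the right is absorbed by the left side. Letting $t\to\infty$ we find $T=0$ on $|y|>2y_0$. Hence $m=2$, and Theorem~\ref{thm:bloch} is proved.

\begin{rem}
The hypothesis $d=1$ enters only in this last argument, through \eqref{eqn:rankone}. For $d\ge2$ the vanishing of $\det T$ no longer bounds $T$ by the two blocks $a$ and $\hat a$, which are almost holomorphic along lines. To remove the hypothesis from Theorem~\ref{thm:main} one would have to exclude $0<\operatorname{rank}T<2d$ for the potentials \eqref{eqn:BM}, or prove that all their real magic values are simple.
\end{rem}

\end{document}
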